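\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\frakU}{{\mathfrak U}}
\newcommand{\frakX}{{\mathfrak X}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\rK}{{\mathrm K}}
\newcommand{\rM}{{\mathrm M}}
\newcommand{\rR}{{\mathrm R}}
\newcommand{\rW}{{\mathrm W}}
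\newcommand{\Rinfp}{{\widehat R_{\infty}^+}}
\newcommand{\OX}{{\widehat{\calO}_X}}
\newcommand{\OXp}{{\widehat{\calO}_X^+}}
\newcommand{\OC}{\calO{\mathbb C}^{\dagger}}
\newcommand{\OCp}{\calO{\mathbb C}^{\dagger,+}}
\newcommand{\dlog}{{\mathrm{dlog}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\HIG}{{\mathrm{HIG}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Spa}{{\mathrm{Spa}}}
\newcommand{\Spf}{{\mathrm{Spf}}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\proet}{{\mathrm{pro\acute{e}t}}}
\newcommand{\za}{\langle}
\newcommand{\ya}{\rangle}

\begin{document}
\title{A short proof of the small $p$-adic Simpson correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's $p$-adic Simpson correspondence for rigid analytic varieties with a liftable smooth formal model. The key step is the integral decompletion of small representations, which we obtain from one explicit idempotent. The rest of the proof is a calculation with power series, together with basic properties of the pro-\'etale site.
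\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Simpson \cite{Sim} showed that on a compact K\"ahler manifold, semisimple flat bundles correspond to polystable Higgs bundles whose Chern classes vanish. Ogus--Vologodsky \cite{OV} found a counterpart in characteristic $p$, which depends on a lifting modulo $p^2$.

The $p$-adic theory begins with Deninger--Werner \cite{DW} and Faltings \cite{Fal}. Faltings matched small generalised representations with small Higgs bundles, and Abbes--Gros--Tsuji \cite{AGT} developed his theory in detail. Following Liu--Zhu \cite{LZ}, Wang \cite{Wan} proved such a correspondence on the pro-\'etale site of a rigid variety with liftable good reduction. Min--Wang \cite{MW} and Sheng--Wang \cite{SW} adapted his construction to integral coefficients and to semi-stable models. Ansch\"utz--Heuer--Le Bras \cite{AHLB} obtained a generalisation from the Hodge--Tate stack; see also \cite[\S4.1]{Bha}. Functoriality is studied in \cite{AGT26}, and for proper varieties Heuer \cite{Heu} constructed a correspondence with no smallness condition.

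In this paper we give a short proof of Wang's theorem \cite[Theorem 1.1]{Wan}. His smallness conditions are recalled in Definitions \ref{Dfn-rep} and \ref{Dfn-Higgs}.

\begin{thm}\label{main}
Let $a\geq\frac1{p-1}$. Let $\frakX$ be a smooth formal scheme of relative dimension $d$ over $\calO_C$, with a lifting $\widetilde\frakX$ to $A_2$ and generic fibre $X$, and let $\nu:X_{\proet}\to\frakX_{\et}$ be the projection. There is an overconvergent period sheaf $\OC$ on $X_{\proet}$, with a canonical Higgs field $\Theta$, which has the following properties.
\begin{enumerate}
\item Let $\calL$ be an $a$-small generalised representation of rank $l$, and put $\Theta_{\calL}=\id\otimes\Theta$. Then $\rR^i\nu_*(\calL\otimes_{\OX}\OC)=0$ for $i>0$, and
\[\calH(\calL)=\nu_*(\calL\otimes_{\OX}\OC),\qquad\theta_{\calH(\calL)}=\nu_*\Theta_{\calL}\]
is an $a$-small Higgs bundle of rank $l$.
\item Let $(\calH,\theta_{\calH})$ be an $a$-small Higgs bundle of rank $l$, and put $\Theta_{\calH}=\theta_{\calH}\otimes\id+\id\otimes\Theta$. Then
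\[\calL(\calH)=(\calH\otimes_{\calO_{\frakX}}\OC)^{\Theta_{\calH}=0}\]
is an $a$-small generalised representation of rank $l$.
\item These two functors are quasi-inverse equivalences. They commute with tensor products and duals, and there is a natural isomorphism
\[\HIG(\calH(\calL)\otimes_{\calO_{\frakX}}\OC,\Theta_{\calH(\calL)})\cong\HIG(\calL\otimes_{\OX}\OC,\Theta_{\calL}).\]
\item There is a canonical quasi-isomorphism $\rR\nu_*\calL\simeq\HIG(\calH(\calL),\theta_{\calH(\calL)})$. Hence $\rR\nu_*\calL$ is a perfect complex over $\calO_{\frakX}[\frac1p]$ in degrees $[0,d]$.
\item Let $(\frakX',\widetilde\frakX')$ be a second such pair, and let $f:\frakX\to\frakX'$ be a morphism which lifts to an $A_2$-morphism $\widetilde f:\widetilde\frakX\to\widetilde\frakX'$. Then the equivalences commute with $f^*$.
\end{enumerate}
\end{thm}

In (5) we do not need the hypothesis, made in \cite{Wan}, that $f$ is smooth.

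The main difficulty is decompletion. A representation of $\Gamma=\bZ_p^d$ over the perfectoid ring $\Rinfp$ which is trivial modulo $p^s$ has to be descended to $R^+$. The usual method goes back to Sen \cite{Sen} and corrects a non-abelian cocycle step by step. In \cite{Fal}, \cite[II.14]{AGT} and \cite[\S3]{Wan} it requires $s>\frac2{p-1}$ and loses part of the congruence modulo $p^s$, which Wang restores by a second argument. An analogous descent over $\mathrm A_{\inf}$ is \cite[Theorem 1.13]{MT}.

We instead regard the generators $\gamma_i$ of $\Gamma$ as commuting $R^+$-linear operators. For a scalar $\lambda$ whose valuation lies between $\frac1{p-1}$ and $s$, we form
\begin{equation}\label{Equ-e}
e=\lim_{n\to\infty}\Big(\prod_{i=1}^d\frac{\lambda}{\lambda+\gamma_i-1}\Big)^{p^n}.
\end{equation}
This is an idempotent, and its image is the decompletion (Theorem \ref{Decompletion}). The congruence modulo $p^s$ survives because $e$ is integral and commutes with the $\gamma_i$. The argument uses no group cohomology and works for all $s>\frac1{p-1}$. The operator $e$ is a Riesz projector as in perturbation theory \cite{Kat}, written as a limit in the manner of Hida's ordinary projector \cite{Hid}. We are not aware of an earlier use of it for this descent.

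The other ideas are known, and we arrange them so that cohomology is computed only for trivial coefficients. The period sheaf is the ring of overconvergent functions on a torsor of liftings. This is the Higgs--Tate algebra of Abbes--Gros \cite[Chapter II]{AGT}, whose antecedents are \cite{Hyo} and \cite{OV}. The local dictionary given by $\exp$ and $\log$ is due to Faltings, and we use it in the form found in \cite{AGT} and \cite{Wan}. The comparison of Koszul complexes in Proposition \ref{trivial} is the one used in \cite[\S12]{BMS}. We need no cotangent complexes, divided power envelopes or stacks. The only inputs from $p$-adic Hodge theory are the facts (F1)--(F4) below.

\subsection{Notations}\label{Notations}

Let $k$ be a complete discretely valued extension of $\bQ_p$ with perfect residue field $\kappa$. Let $C=\widehat{\overline k}$ (written $\mathbb C_p$ in \cite{Wan}), let $\frakm\subset\calO_C$ be the maximal ideal, and let $v$ be the valuation with $v(p)=1$. We fix compatible powers $p^s\in C$ for $s\in\bQ$; all such exponents are rational. A module is {\bf almost zero} if $\frakm$ kills it. A module or sheaf $M$ is {\bf $p$-complete} if $M=\varprojlim_nM/p^n$.

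Fix $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\calO_C^{\flat}$. It determines a basis $t$ of $\bZ_p(1)$ and roots of unity $\zeta^{\alpha}$ for $\alpha\in\bZ[\frac1p]$. Put $r=\frac1{p-1}$, so that
\[v(n!)\leq(n-1)r\quad(n\geq1),\qquad v(\zeta^{\alpha}-1)\leq r\quad(\alpha\notin\bZ).\]
Let $\varpi$ be a uniformiser of $k$, with Eisenstein polynomial $Q$ over $\rW(\kappa)$ and a system $\varpi^{\flat}$ of $p$-power roots. Put
\[\xi=\varpi-[\varpi^{\flat}],\qquad A_2=(\rW(\calO_C^{\flat})\otimes_{\rW(\kappa)}\calO_k)/\xi^2,\qquad\rho_k=(\zeta_p-1)Q'(\varpi).\]
Here $Q'(\varpi)$ generates the different of $\calO_k$ over $\rW(\kappa)$, and $v(\rho_k)\geq r$.

A {\bf lifting} of $\frakX$ is a smooth $p$-adic formal $A_2$-scheme $\widetilde\frakX$ with reduction $\frakX$ modulo $\xi$. We view sheaves on $\frakX_{\et}=\widetilde\frakX_{\et}$ as sheaves on $X_{\proet}$ through $\nu^{-1}$. Put $\Omega=\widehat\Omega^1_{\frakX}(-1)$. A {\bf Higgs field} on $\calF$ is a linear map $\theta:\calF\to\calF\otimes\Omega$ with $\theta\wedge\theta=0$, and $\HIG(\calF,\theta)$ is the resulting complex $\calF\otimes\wedge^{\bullet}\Omega$. A map is {\bf horizontal} if it commutes with the Higgs fields.

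A {\bf chart} is an affine $\frakU=\Spf(R^+)$ in $\frakX_{\et}$ with an \'etale map to $\Spf(\calO_C\za T_1^{\pm1},\dots,T_d^{\pm1}\ya)$. Charts form a basis of $\frakX_{\et}$. Let $U$ be the generic fibre of $\frakU$, and let $U_{\infty}\to U$ be the cover obtained by adjoining all $T_i^{1/p^n}$. Its Galois group $\Gamma$ consists of the elements $\gamma^z=\gamma_1^{z_1}\cdots\gamma_d^{z_d}$ with $z\in\bZ_p^d$, where $\gamma_iT^{\alpha}=\zeta^{\alpha_i}T^{\alpha}$.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] The sheaf $\OXp$ is $p$-torsion free and $p$-complete. The affinoid perfectoid objects $V=\varprojlim\Spa(S_j,S_j^+)$, with finite \'etale surjective transition maps, form a basis of $X_{\proet}$. For such $V$, the ring $\OXp(V)$ is the $p$-adic completion of $\varinjlim S_j^+$, the group $H^i(V,\OXp)$ is almost zero for $i>0$, and all $H^i(V,-)$ commute with filtered colimits \cite[3.12, 4.2, 4.7, 4.10]{Sch}.
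\item[(F2)] For a chart, $U_{\infty}$ is affinoid perfectoid, and
\[\Rinfp:=\OXp(U_{\infty})=\widehat{\bigoplus}_{\alpha\in(\bZ[1/p]\cap[0,1))^d}R^+T^{\alpha}.\]
The terms $U_{\infty}\times\Gamma^n$ of the \v Cech nerve of $U_{\infty}\to U$ are affinoid perfectoid, and $\OXp(U_{\infty}\times\Gamma^n)$ is the ring of continuous maps $\Gamma^n\to\Rinfp$ \cite[4.4, 4.5, 6.6]{Sch}, \cite[\S8]{BMS}.
\item[(F3)] Fontaine's map $\bA_{\inf}=\rW(\widehat\calO_X^{+\flat})\to\OXp$ is surjective. Each of $Q([\varpi^{\flat}])$ and $([\epsilon]-1)/([\epsilon^{1/p}]-1)$ is a non-zero-divisor generating its kernel \cite[6.3, 6.5]{Sch}, \cite[3.10, 3.11, 3.16]{BMS}.
\item[(F4)] If $\Gamma$ acts continuously on a $p$-complete module $N$, its continuous cohomology is computed, functorially in $N$, by the Koszul complex $\rK(N;\gamma_1-1,\dots,\gamma_d-1)$ \cite[Lemma 7.3]{BMS}.
\end{enumerate}

\subsection{Organization}
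Section \ref{Sec 2} constructs the period sheaf. Section \ref{Sec 3}, which is independent of it, proves the decompletion theorem. Section \ref{Sec 4} establishes the correspondence on a chart, and Section \ref{Sec 5} deduces Theorem \ref{main}.

\section{The torsor of liftings and period sheaves}\label{Sec 2}

\subsection{The torsor of liftings}
Killing $\xi$ in $\bA_{\inf}\otimes_{\rW(\kappa)}\calO_k$ gives $\bA_{\inf}/Q([\varpi^{\flat}])=\OXp$. Moreover
\[Q([\varpi^{\flat}])=Q(\varpi-\xi)\equiv-Q'(\varpi)\xi\pmod{\xi^2}.\]
So by (F3), $\xi$ is a non-zero-divisor, and $[\epsilon]-1$ is a unit multiple of $\rho_k\xi$ in $A_2$. Identifying $t$ with $[\epsilon]-1$, we see that $\bA_2=(\bA_{\inf}\otimes_{\rW(\kappa)}\calO_k)/\xi^2$ is a square-zero extension
\[0\to\rho_k^{-1}\OXp(1)\to\bA_2\to\OXp\to0.\]
In particular $\bA_2$ is $p$-complete. Let $\calT$ be the sheaf of $A_2$-algebra maps $\calO_{\widetilde\frakX}\to\bA_2$ which lift $\calO_{\frakX}\to\OXp$.

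\begin{lem}\label{torsor}
The sheaf $\calT$ is a torsor under $\mathcal Hom_{\calO_{\frakX}}(\Omega,\rho_k^{-1}\OXp)$. On a chart, put $\omega_i=\dlog T_i\otimes t^{-1}$. Then there is $x_0\in\calT(U_{\infty})$ with $(\gamma^zx_0-x_0)(\omega_i)=z_i$ for all $z$ and $i$.
\end{lem}
\begin{proof}
Two lifts differ by an $\calO_C$-linear derivation $\calO_{\frakX}\to\rho_k^{-1}\OXp(1)$, and any such derivation can be added to a lift. Since the target is $p$-complete, these derivations are the linear maps from $\widehat\Omega^1_{\frakX}$. It remains to construct $x_0$.

Lift the $T_i$ to \'etale coordinates $\widetilde T_i$ in $\calO_{\widetilde\frakX}(\frakU)$. By \'etaleness modulo each $p^n$, there is a unique $x_0\in\calT(U_{\infty})$ with $x_0(\widetilde T_i)=[T_i^{\flat}]$, where $T_i^{\flat}=(T_i^{1/p^n})_n$. The lift $\gamma^zx_0$ sends $\widetilde T_i$ to $[\epsilon^{z_i}][T_i^{\flat}]=(1+z_it)[T_i^{\flat}]$, which gives the formula.
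\end{proof}

A {\bf frame} on $V\in X_{\proet}$ consists of a section $x_0\in\calT(V)$ and a basis $\omega_1,\dots,\omega_d$ of $\OXp\otimes\Omega$ on $V$. It defines coordinates
\[Y_i:\calT|_V\to\rho_k^{-1}\OXp,\qquad Y_i(x)=(x_0-x)(\omega_i).\]
The coordinates of a second frame $(x_0',\omega'=g\omega)$ are
\begin{equation}\label{Equ-change}
Y'=gY+c,\qquad g_{ij}\in\OXp,\quad c_i\in\rho_k^{-1}\OXp,
\end{equation}
with $c_i=(x_0'-x_0)(\omega_i')$. On $U_{\infty}$ we always use the frame of Lemma \ref{torsor}, so that $\gamma^zY=Y+z$.

\subsection{Period sheaves}
From now on $\rho$ denotes a non-zero element of $\calO_C$ with $v(\rho)>v(\rho_k)$, and colimits over $\rho$ are taken as $v(\rho)$ decreases to $v(\rho_k)$. For a $p$-complete, $p$-torsion free $\calO_C$-module $N$, put
\[N[[\rho Y]]=\prod_{J\in\bN^d}N\cdot(\rho Y)^J,\qquad N\za\rho Y\ya=\widehat{\bigoplus}_{J\in\bN^d}N\cdot(\rho Y)^J.\]
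If $v(\rho')<v(\rho)$, then $N[[\rho Y]]\subset N\za\rho'Y\ya$. So the two systems have the same colimit
\begin{equation}\label{Equ-dagger}
N[Y]^{\dagger}:=\varinjlim_{\rho}N[[\rho Y]]=\varinjlim_{\rho}N\za\rho Y\ya.
\end{equation}
The first description suits sheaves, and the second suits group cohomology. We write $\partial_i=\partial/\partial Y_i$.

A substitution of the form (\ref{Equ-change}), with $g$ not necessarily square, sends $\rho Y'$ to $g\rho Y+\rho c$, and $\rho c$ is divisible by $\rho/\rho_k\in\frakm$. It therefore defines a homomorphism $\OXp[[\rho Y']]\to\OXp[[\rho Y]]$ which is continuous for the product topologies on sections. These homomorphisms are compatible with composition and with change of $\rho$, and they obey the chain rule. This justifies the following definition.

\begin{dfn}
The sheaf of algebras $\OCp$ is obtained by gluing the sheaves $\varinjlim_{\rho}\OXp[[\rho Y]]$ attached to frames along the substitutions (\ref{Equ-change}). Its Higgs field is the derivation $\Theta=\sum_i\partial_i\otimes\omega_i$. We put $\OC=\OCp[\frac1p]$.
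\end{dfn}

By (F1), $\OCp(V)=\OXp(V)[Y]^{\dagger}$ for every affinoid perfectoid $V$ with a frame.

\begin{rmk}
This is the period sheaf of \cite{Wan}, although we shall not need that fact. The affine functions $\calT\to\rho_k^{-1}\OXp(1)$ form an extension of $\OXp\otimes\widehat\Omega^1_{\frakX}$ by $\rho_k^{-1}\OXp(1)$, whose class is the obstruction to a global section of $\calT$. By \cite[\S2.2]{Wan}, it is the integral Faltings extension. The construction of \cite[\S2.3]{Wan} then gives the second colimit in (\ref{Equ-dagger}).
\end{rmk}

\begin{lem}[Poincar\'e lemma]\label{Poincare}
The complex $\rK(N[Y]^{\dagger}[\frac1p];\partial_1,\dots,\partial_d)$ is a resolution of $N[\frac1p]$.
\end{lem}
\begin{proof}
This is the de Rham complex in the variables $Y_i$. Give $Y^JdY_I$ the weight $w=|J|+|I|$, and let $\iota$ be contraction with $\sum Y_i\partial_i$. On forms of weight $w$ we have $d\iota+\iota d=w$. So $\iota/w$ contracts the part of positive weight, provided that it preserves overconvergence. It does, because the numbers $(\rho/\rho')^w/w$, $w\geq1$, are bounded when $v(\rho')<v(\rho)$.
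\end{proof}

\begin{prop}\label{period sheaf}
\begin{enumerate}
\item We have $(\OCp)^{\Theta=0}=\OXp$, and $\HIG(\OC,\Theta)$ is a resolution of $\OX$.
\item If $V$ is affinoid perfectoid and has a frame, then $H^i(V,\OC)=0$ for $i>0$.
\item A pair $(f,\widetilde f)$ as in Theorem \ref{main} (5) induces a map of $f^{-1}\widehat\calO_{X'}$-algebras $\varphi:f^{-1}\OC_{X'}\to\OC_X$ such that $\Theta\circ\varphi=(\varphi\otimes f^*)\circ\Theta$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A series killed by all $\partial_i$ is constant. For the second claim, apply Lemma \ref{Poincare} to $N=\OXp(V)$ for each $V$ as in (2).

(2) By (F1), it suffices to show that $H^i(V,\prod_{\bN^d}\OXp)$ is killed by a power of $p$. Let $\calJ^{\bullet}$ be the product, indexed by $\bN^d$, of copies of an injective resolution of $\OXp$. It is a complex of injectives with $\mathcal H^0(\calJ^{\bullet})=\prod\OXp$. For every affinoid perfectoid $W$ and $q>0$, the group $H^q(\calJ^{\bullet}(W))=\prod H^q(W,\OXp)$ is killed by $p$. Hence so is the sheaf $\mathcal H^q(\calJ^{\bullet})$. The claim now follows from the spectral sequence $H^i(V,\mathcal H^q(\calJ^{\bullet}))\Rightarrow H^{i+q}(\calJ^{\bullet}(V))$.

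(3) Locally choose frames $(x_0',\omega')$ on $X'$ and $(x_0,\omega)$ on $X$, and write $f^*\omega'=g\omega$. For a section $x$ of $\calT_X$, the maps $f^*x_0'$ and $x\circ\widetilde f^*$ from $f^{-1}\calO_{\widetilde\frakX'}$ to $\bA_{2,X}$ agree modulo $\xi$. Define $\varphi(Y_i')$ to be the function
\[x\mapsto(f^*x_0'-x\circ\widetilde f^*)(\omega_i')=(f^*x_0'-x_0\circ\widetilde f^*)(\omega_i')+\sum_jg_{ij}Y_j(x).\]
The right side shows that this is a substitution of the form (\ref{Equ-change}). The left side shows that it respects changes of either frame, so the resulting maps glue. Finally $\Theta(\varphi(Y_i'))=f^*\omega_i'$, and the chain rule gives the stated identity.
\end{proof}

\section{An integral decompletion theorem}\label{Sec 3}

Fix a chart $\frakU=\Spf(R^+)$.

\begin{thm}\label{Decompletion}
Let $s>r$. Let $M$ be a free $\Rinfp$-module with a semi-linear $\Gamma$-action and a basis $m_1,\dots,m_l$ such that $(\gamma_i-1)m_j\in p^sM$ for all $i,j$. Then $M$ has a basis in which the matrix of each $\gamma_i$ lies in $1+p^s\rM_l(R^+)$.
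\end{thm}
\begin{proof}
The ring $\calE=\End_{R^+}(M)$ is $p$-torsion free and $p$-complete, because $M$ is, and $p^c\calE$ consists of the operators with image in $p^cM$. Write $M=\widehat\bigoplus_{\alpha}M_{\alpha}$ with $M_{\alpha}=\bigoplus_jR^+T^{\alpha}m_j$. Let $P\in\calE$ be the projection onto $M_0$, and let $\sigma_i\in\calE$ act on $M_{\alpha}$ by $\zeta^{\alpha_i}$. The hypothesis says that $\gamma_i\equiv\sigma_i$ modulo $p^s$. Put $\delta=(s-r)/2$ and $\lambda=p^{r+\delta}$.

\emph{Step 1. An equivariant operator close to $P$.} Let $D_i$ act on $M_{\alpha}$ by the scalar $\lambda/(\lambda+\zeta^{\alpha_i}-1)$. This scalar is $1$ if $\alpha_i=0$, and has valuation at least $\delta$ otherwise. Thus $D_i\in\calE$ and $D_1\cdots D_d\equiv P$ modulo $p^{\delta}$. In $\calE[\frac1p]$ we have $D_i^{-1}=1+\lambda^{-1}(\sigma_i-1)$, and so
\[1+\lambda^{-1}(\gamma_i-1)=D_i^{-1}+\Delta_i,\qquad\Delta_i=\lambda^{-1}(\gamma_i-\sigma_i)\in p^{\delta}\calE.\]
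This operator has the inverse $E_i=(1+D_i\Delta_i)^{-1}D_i\in D_i+p^{\delta}\calE$. Since $\Gamma$ is commutative, $E_i$ commutes with $\Gamma$. So $E=E_1\cdots E_d\in\calE$ commutes with $\Gamma$, and $E\equiv P$ modulo $p^{\delta}$.

\emph{Step 2. The idempotent.} As $P^2=P$, we have $E^p\equiv E^2\equiv E$ modulo $p^{\delta}$. If two commuting elements of $\calE$ agree modulo $p^c$, their $p$-th powers agree modulo $p^{\min(c+1,pc)}$. Hence $E^{p^{n+1}}-E^{p^n}$ and $E^{2p^n}-E^{p^n}$ tend to $0$. Therefore the limit $e=\lim E^{p^n}$ of (\ref{Equ-e}) exists in $\calE$ and is idempotent. It commutes with $\Gamma$, and $e\equiv P$ modulo $p^{\delta}$.

\emph{Step 3. The basis.} Since $em_j\equiv m_j$ modulo $p^{\delta}$, the $em_j$ form an $\Rinfp$-basis of $M$. For $x\in eM$ we have
\[x=ePx+e(e-P)x\in\sum_jR^+em_j+p^{\delta}eM.\]
Iterating and using the completeness of $R^+$, we get $eM=\sum_jR^+em_j$. Finally,
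\[(\gamma_i-1)em_j=e(\gamma_i-1)m_j\in p^seM.\qedhere\]
\end{proof}

\section{Local Simpson correspondence}\label{Sec 4}

We continue to work on a chart $\frakU=\Spf(R^+)$.

\begin{dfn}
An $\OXp$-module $\calL^+$ on $U_{\proet}$ is {\bf $s$-trivial of rank $l$} if $\calL^+|_{U_{\infty}}$ has a basis $m_1,\dots,m_l$ with $(\gamma-1)m_j\in p^s\calL^+(U_{\infty})$ for all $\gamma\in\Gamma$. A Higgs module $(\calH^+,\theta)$ on $\frakU_{\et}$ is {\bf $s$-trivial of rank $l$} if $\calH^+\cong\calO_{\frakU}^l$ and $\theta$ is divisible by $p^s$.
\end{dfn}

We equip $\calL^+\otimes_{\OXp}\OCp$ and $\calH^+\otimes_{\calO_{\frakU}}\OCp$ with the fields $\Theta_{\calL}$ and $\Theta_{\calH}$ given by the formulas of Theorem \ref{main}.

\begin{thm}[Local Simpson correspondence]\label{local}
Let $s>r+v(\rho_k)$.
\begin{enumerate}
\item If $\calL^+$ is $s$-trivial of rank $l$, then so is $\calH^+=\nu_*(\calL^+\otimes\OCp)$ with the field $\nu_*\Theta_{\calL}$. The natural map $\calH^+\otimes\OCp\to\calL^+\otimes\OCp$ is a horizontal isomorphism.
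\item If $(\calH^+,\theta)$ is $s$-trivial of rank $l$, then so is $\calL^+=(\calH^+\otimes\OCp)^{\Theta_{\calH}=0}$. The natural map $\calL^+\otimes\OCp\to\calH^+\otimes\OCp$ is a horizontal isomorphism.
\end{enumerate}
\end{thm}

We first describe the \v Cech complexes. Suppose that $\calL^+|_{U_{\infty}}$ is finite free, and put $M=\calL^+(U_{\infty})$. By (F2), $\calL^+(U_{\infty}\times\Gamma^n)$ is the module $\mathrm C^n(\Gamma,M)$ of continuous maps $\Gamma^n\to M$. The two pull-backs of $m\in M$ to $U_{\infty}\times\Gamma$ are the constant map and the orbit map, so $\Gamma$ acts continuously on $M$. We have $\mathrm C^n(\Gamma,M)\za\rho Y\ya=\mathrm C^n(\Gamma,M\za\rho Y\ya)$, as one checks modulo each power of $p$ using the compactness of $\Gamma$. Hence
\begin{equation}\label{Equ-Cech}
\check{\mathrm C}^{\bullet}(U_{\infty}/U,\calL^+\otimes\OCp)=\varinjlim_{\rho}\mathrm C^{\bullet}(\Gamma,M\za\rho Y\ya),\qquad\gamma^zY=Y+z.
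\end{equation}
In particular, a section over $U_{\infty}$ which is fixed by $\gamma_1,\dots,\gamma_d$ descends to $U$.

\subsection{Calculation for trivial coefficients}

\begin{prop}\label{trivial}
We have $\rR\nu_*\OC=\calO_{\frakX}[\frac1p]$ and $\nu_*\OCp=\calO_{\frakX}$.
\end{prop}
\begin{proof}
By Proposition \ref{period sheaf} (2), the \v Cech complex of $U_{\infty}\to U$ computes $\rR\Gamma(U,\OC)$. So (\ref{Equ-Cech}) and (F4) give
\[\rR\Gamma(U,\OC)\simeq\varinjlim_{\rho}\rK(\Rinfp\za\rho Y\ya;\gamma_1-1,\dots,\gamma_d-1)[\tfrac1p].\]
On $\Rinfp\za\rho Y\ya$ write $\gamma_i=\sigma_i\tau_i$, where $\sigma_i$ acts on the coefficients and $\tau_i$ is the translation $Y_i\mapsto Y_i+1$. Taylor's formula reads
\[\tau_i-1=\partial_iu_i,\qquad u_i=\sum_{n\geq0}\frac{\partial_i^n}{(n+1)!}.\]
As $\partial_i$ is divisible by $\rho$, the $n$-th term is divisible by $p^{n(v(\rho)-r)}$. Since $v(\rho)>r$, the series converges to an automorphism $u_i$. In particular $\gamma_i\equiv\sigma_i$ modulo $\rho$.

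Decompose $\Rinfp=R^+\oplus N_1\oplus\dots\oplus N_d$, where $N_i$ is the completed sum of the $R^+T^{\alpha}$ for which $\alpha_i$ is the first non-zero entry of $\alpha$. The Koszul complex splits accordingly.

On $N_i\za\rho Y\ya[\frac1p]$, the operator $\sigma_i-1$ is invertible and $p^r(\sigma_i-1)^{-1}$ preserves $N_i\za\rho Y\ya$. Since $v(\rho)>r$, a geometric series inverts $\gamma_i-1$ as well. So this summand contributes an acyclic complex.

On $R^+\za\rho Y\ya$ we have $\gamma_i-1=\partial_iu_i$. Multiplying the component indexed by $I\subset\{1,\dots,d\}$ by $\prod_{i\in I}u_i$ identifies the Koszul complex of the $\partial_i$ with that of the $\gamma_i-1$, compatibly with change of $\rho$. Lemma \ref{Poincare} now gives $\rR\Gamma(U,\OC)=R^+[\frac1p]$.

It follows that $\OCp(U)=R^+[\frac1p]\cap\Rinfp[Y]^{\dagger}=R^+$. Both assertions follow, as charts form a basis.
\end{proof}

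\subsection{Calculation for general coefficients}

\begin{proof}[Proof of Theorem \ref{local}]
Since $s>r$, the series $\exp$ and $\log$ are inverse bijections between $p^s\rM_l(R^+)$ and $1+p^s\rM_l(R^+)$. For commuting matrices $\theta_1,\dots,\theta_d\in p^s\rM_l(R^+)$, put
\[G=\exp\Big(\sum_i\theta_iY_i\Big).\]
Then $G\in\GL_l(R^+[[\rho Y]])$ for $\rho=p^{s-r}$, and this $\rho$ is allowed because $s-r>v(\rho_k)$. We have
\begin{equation}\label{Equ-G}
\partial_iG=\theta_iG=G\theta_i,\qquad\gamma^zG=\exp\Big(\sum_iz_i\theta_i\Big)G.
\end{equation}
We write bases as row vectors.

(1) By Theorem \ref{Decompletion}, $\calL^+|_{U_{\infty}}$ has a basis $m$ with $\gamma_im=mB_i$ and $B_i\in1+p^s\rM_l(R^+)$. The $B_i$ commute, because $\Gamma$ is commutative and fixes $R^+$. Take $\theta_i=-\log B_i$ and $h=mG$. By (\ref{Equ-G}), $\gamma_ih=mB_i\exp(\theta_i)G=h$. So $h$ descends to $U$, where it is an $\OCp$-basis of $\calL^+\otimes\OCp$. By Proposition \ref{trivial}, $h$ is then an $\calO_{\frakU}$-basis of $\calH^+$. Moreover $\Theta_{\calL}(h)=\sum_ih\theta_i\otimes\omega_i$, so $\calH^+$ is $s$-trivial.

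(2) Choose a basis $h$ of $\calH^+$ and write $\theta(h)=\sum_ih\theta_i\otimes\omega_i$. The matrices $\theta_i\in p^s\rM_l(R^+)$ commute, because $\theta\wedge\theta=0$. On $U_{\infty}$, the row $m=hG^{-1}$ is an $\OCp$-basis of $\calH^+\otimes\OCp$, and $\Theta_{\calH}(m)=0$ by (\ref{Equ-G}). By the Leibniz rule and Proposition \ref{period sheaf} (1), $m$ is an $\OXp$-basis of $\calL^+|_{U_{\infty}}$. Moreover $\gamma^zm=m\exp(-\sum_iz_i\theta_i)$, so $\calL^+$ is $s$-trivial.

In both cases the natural map sends a basis to a basis, and it is horizontal by the Leibniz rule.
\end{proof}

\section{The $p$-adic Simpson correspondence}\label{Sec 5}

\subsection{Definitions and preliminaries}
Let $a\geq r$. We recall \cite[Definitions 5.1 and 5.2]{Wan}. A {\bf lattice} in an $\OX$-module $\calL$ is an $\OXp$-submodule $\calL^+$ with $\calL^+[\frac1p]=\calL$; this last condition is implicit in \emph{loc.\ cit.} Morphisms in the two categories below need not respect lattices.

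\begin{dfn}\label{Dfn-rep}
A locally free $\OX$-module $\calL$ of rank $l$ is an {\bf $a$-small generalised representation} if there are a $p$-complete lattice $\calL^+$, an \'etale covering $\{\frakX_i\to\frakX\}$ and rational numbers $b_i>b>a$ with the following property. On the generic fibre of $\frakX_i$, the sheaves $\calL^+/p^{b_i+v(\rho_k)}$ and $(\OXp/p^{b_i+v(\rho_k)})^l$ are isomorphic as almost $\OXp$-modules, that is, after applying $\frakm\otimes_{\calO_C}-$.
\end{dfn}

\begin{dfn}\label{Dfn-Higgs}
An {\bf $a$-small Higgs bundle} of rank $l$ is an $\calO_{\frakX}[\frac1p]$-module $\calH$ with a Higgs field $\theta_{\calH}$ such that $\calH=\calH^+[\frac1p]$ and $\theta_{\calH}(\calH^+)\subset p^{b+v(\rho_k)}\calH^+\otimes\Omega$, for some locally free $\calO_{\frakX}$-submodule $\calH^+$ of rank $l$ and some $b>a$.
\end{dfn}

The lattice in Definition \ref{Dfn-rep} need not be locally free, as the example $\frakm\OXp$ shows. The next lemma replaces it with one that is.

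\begin{lem}\label{lattice}
An $\OX$-module $\calL$ is an $a$-small generalised representation of rank $l$ if and only if, for some $s>a+v(\rho_k)$, it has a lattice $\calL^{\circ}$ which is $s$-trivial of rank $l$ on each member of a covering of $\frakX$ by charts.
\end{lem}
\begin{proof}
Suppose that $\calL^{\circ}$ exists. It is locally free, hence $p$-complete. On a chart of the covering, the two pull-backs of its basis to $U_{\infty}\times\Gamma$ agree modulo $p^s$. So $\calL^{\circ}/p^s$ is free on $U$, and $\calL$ is $a$-small.

For the converse we first note that
\begin{equation}\label{Equ-saturated}
\OXp=\{y\in\OX:\frakm y\subset\frakm\OXp\}.
\end{equation}
Indeed, let $y$ be a section of the right side on $V$ as in (F1). After subtracting an element of $\OXp(V)$, we may assume that $y$ comes from some $S_j$. Every classical point of $\Spa(S_j,S_j^+)$ lifts to $V$, so $|y|\leq1$ at all these points. Hence $y\in S_j^+$.

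Now let $\calL^+$, $b$ and $b_i$ be as in Definition \ref{Dfn-rep}, and put
\[s=b+v(\rho_k),\quad\calF=\frakm\calL^+,\quad\calG=(\frakm\OXp)^l,\quad\calL^{\circ}=\{y\in\calL:\frakm y\subset\calF\}.\]
Since $p\calL^+\subset\calF\subset\calL^+$, the sheaf $\calF$ is $p$-complete, and likewise $\calG$. Let $\frakU$ be a chart over $\frakX_i$, and put $c=b_i+v(\rho_k)>s$. We are given an isomorphism $\phi:\calG/p^c\to\calF/p^c$ on $U$.

By (F1), $H^1(U_{\infty},\calF/p^c)\cong H^1(U_{\infty},\calG/p^c)$ is almost zero. So the transition maps of the modules $F_n=(\calF/p^{nc})(U_{\infty})$ have almost zero cokernels. As $\frakm^2=\frakm$, the maps $\frakm F_{n+1}\to\frakm F_n$ are surjective. Thus every element of $\frakm F_1$ lifts to $\varprojlim F_n=\calF(U_{\infty})$.

Let $\eta=p^{c-s}$, and let $\mathbf e_1,\dots,\mathbf e_l$ be the standard basis of $\widehat\calO_X^l$. Lift $\phi(\eta\mathbf e_j)\in\frakm F_1$ to $\calF(U_{\infty})$, and write the lift as $\eta m_j$ with $m_j\in\calL(U_{\infty})$. On $U_{\infty}$ define $\psi:\widehat\calO_X^l\to\calL$ by $\psi(\mathbf e_j)=m_j$. For a local section $y=\sum y_j\mathbf e_j$ of $\calG$,
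\[\eta\psi(y)\equiv\sum_jy_j\phi(\eta\mathbf e_j)=\eta\phi(y)\pmod{p^c\calF}.\]
Dividing by $\eta$, we find that $\psi$ maps $\calG$ into $\calF$ and agrees with $\phi$ modulo $p^s$. Both sheaves are $p$-torsion free and $p$-complete, so $\psi:\calG\to\calF$ is an isomorphism on $U_{\infty}$. By (\ref{Equ-saturated}), the $m_j$ form a basis of $\calL^{\circ}|_{U_{\infty}}$.

Since $\phi$ is defined on $U$, the translate of $\psi$ by any $\gamma\in\Gamma$ also agrees with $\phi$ modulo $p^s$. Hence $\frakm(\gamma-1)m_j\subset p^s\calF$, which means that $(\gamma-1)m_j\in p^s\calL^{\circ}$.
\end{proof}

\begin{rmk}
In \cite{Wan}, completeness of $\calL^+$ is meant in the derived sense. This gives the same category. A derived $p$-complete sheaf without $p$-torsion is $p$-complete in our sense. Conversely, all $H^i(V,\OXp)$ are derived $p$-complete by (F1), hence so are $\OXp$ and the locally free lattice $\calL^{\circ}$.
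\end{rmk}

\subsection{Proof of Theorem \ref{main}}
Let $\calL$ and $\calH$ be any finite locally free modules over $\OX$ and $\calO_{\frakX}[\frac1p]$ respectively. Propositions \ref{period sheaf} (1) and \ref{trivial} give
\begin{equation}\label{Equ-recover}
\calL\simeq\HIG(\calL\otimes\OC,\Theta_{\calL}),\qquad\calH\simeq\rR\nu_*(\calH\otimes\OC).
\end{equation}

(1) Let $\calL$ be $a$-small, and take $\calL^{\circ}$ and $s$ from Lemma \ref{lattice}. Then $s>r+v(\rho_k)$, so Theorem \ref{local} (1) applies on each chart of the covering. It shows that $\calH^+=\nu_*(\calL^{\circ}\otimes\OCp)$ is locally free of rank $l$, that its Higgs field is divisible by $p^s$, and that $\calH^+\otimes\OC\cong\calL\otimes\OC$. By (\ref{Equ-recover}), $\rR\nu_*(\calL\otimes\OC)=\calH^+[\frac1p]$. This proves (1) and gives a natural horizontal isomorphism
\begin{equation}\label{Equ-I}
\calH(\calL)\otimes\OC\xrightarrow{\ \cong\ }\calL\otimes\OC.
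\end{equation}

(2) Let $\calH^+$ and $b$ be as in Definition \ref{Dfn-Higgs}. Apply Theorem \ref{local} (2), with $s=b+v(\rho_k)$, on the charts where $\calH^+$ is free. It shows that the lattice $(\calH^+\otimes\OCp)^{\Theta_{\calH}=0}$ of $\calL(\calH)$ satisfies the criterion of Lemma \ref{lattice}. This proves (2) and gives a natural horizontal isomorphism
\begin{equation}\label{Equ-II}
\calL(\calH)\otimes\OC\xrightarrow{\ \cong\ }\calH\otimes\OC.
\end{equation}

(3) Take the kernels of the Higgs fields in (\ref{Equ-I}), and apply $\nu_*$ to (\ref{Equ-II}). By (\ref{Equ-recover}) we obtain natural isomorphisms $\calL(\calH(\calL))\cong\calL$ and $\calH(\calL(\calH))\cong\calH$, the second of which is horizontal. The isomorphism of Higgs complexes is induced by (\ref{Equ-I}).

Tensor products and duals of $a$-small Higgs bundles are $a$-small, as one sees by taking tensor products and duals of the $\calH^+$. Applying these operations over $\OC$ to (\ref{Equ-II}) gives horizontal isomorphisms
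\begin{align*}
(\calL(\calH_1)\otimes\calL(\calH_2))\otimes\OC&\cong(\calH_1\otimes\calH_2)\otimes\OC,\\
\calL(\calH)^{\vee}\otimes\OC&\cong\calH^{\vee}\otimes\OC.
\end{align*}
Taking kernels, we get $\calL(\calH_1)\otimes\calL(\calH_2)\cong\calL(\calH_1\otimes\calH_2)$ and $\calL(\calH)^{\vee}\cong\calL(\calH^{\vee})$.

(4) By (\ref{Equ-recover}), $\HIG(\calL\otimes\OC,\Theta_{\calL})$ is a resolution of $\calL$. By (1) and the local freeness of $\Omega$, its terms are $\nu_*$-acyclic and its direct image is $\HIG(\calH(\calL),\theta_{\calH(\calL)})$. The latter is a complex of finite locally free $\calO_{\frakX}[\frac1p]$-modules in degrees $[0,d]$.

(5) Let $\calH'$ be an $a$-small Higgs bundle on $\frakX'$. Pulling back its lattice shows that $f^*\calH'$ is $a$-small. Apply $f^{-1}$ to (\ref{Equ-II}) and extend scalars along the map $\varphi$ of Proposition \ref{period sheaf} (3). This gives an isomorphism
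\[f^*\calL(\calH')\otimes\OC_X\cong f^*\calH'\otimes\OC_X,\]
which is horizontal because $\varphi$ is compatible with $\Theta$. Taking kernels, we get $f^*\calL(\calH')\cong\calL(f^*\calH')$, naturally in $\calH'$. By (3), the quasi-inverse functor commutes with $f^*$ as well. \qed

\begin{thebibliography}{AHLB23}

\bibitem[AGT16]{AGT} A. Abbes, M. Gros, T. Tsuji: {\it The $p$-adic Simpson correspondence}, Annals of Mathematics Studies 193, 2016.

\bibitem[AGT26]{AGT26} A. Abbes, M. Gros, T. Tsuji: {\it Twisting Higgs modules and functorial aspects of the $p$-adic Simpson correspondence}, arXiv:2605.02664, 2026.

\bibitem[AHLB23]{AHLB} J. Ansch\"utz, B. Heuer, A.-C. Le Bras: {\it The small $p$-adic Simpson correspondence in terms of moduli spaces}, arXiv:2312.07554, 2023.

\bibitem[Bha26]{Bha} B. Bhatt: {\it Non-abelian $p$-adic Hodge theory and stacks}, arXiv:2611.13877, 2026.

\bibitem[BMS18]{BMS} B. Bhatt, M. Morrow, P. Scholze: {\it Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128, pp. 219--397, 2018.

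\bibitem[DW05]{DW} C. Deninger, A. Werner: {\it Vector bundles on $p$-adic curves and parallel transport}, Ann. Sci. \'Ec. Norm. Sup. 38, pp. 553--597, 2005.

\bibitem[Fal05]{Fal} G. Faltings: {\it A $p$-adic Simpson correspondence}, Adv. Math. 198, pp. 847--862, 2005.

\bibitem[Heu25]{Heu} B. Heuer: {\it A $p$-adic Simpson correspondence for smooth proper rigid varieties}, Invent. Math. 240, 2025.

\bibitem[Hid86]{Hid} H. Hida: {\it Iwasawa modules attached to congruences of cusp forms}, Ann. Sci. \'Ec. Norm. Sup. 19, pp. 231--273, 1986.

\bibitem[Hyo89]{Hyo} O. Hyodo: {\it On variation of Hodge--Tate structures}, Math. Ann. 284, pp. 7--22, 1989.

\bibitem[Kat66]{Kat} T. Kato: {\it Perturbation theory for linear operators}, Springer, 1966.

\bibitem[LZ17]{LZ} R. Liu, X. Zhu: {\it Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207, pp. 291--343, 2017.

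\bibitem[MT20]{MT} M. Morrow, T. Tsuji: {\it Generalised representations as $q$-connections in integral $p$-adic Hodge theory}, arXiv:2010.04059, 2020.

\bibitem[MW23]{MW} Y. Min, Y. Wang: {\it Integral $p$-adic non-abelian Hodge theory for small representations}, arXiv:2304.07078, 2023.

\bibitem[OV07]{OV} A. Ogus, V. Vologodsky: {\it Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106, pp. 1--138, 2007.

\bibitem[Sch13]{Sch} P. Scholze: {\it $p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1, e1, 2013; corrigendum, Forum Math. Pi 4, e6, 2016.

\bibitem[Sen80]{Sen} S. Sen: {\it Continuous cohomology and $p$-adic Galois representations}, Invent. Math. 62, pp. 89--116, 1980.

\bibitem[Sim92]{Sim} C. Simpson: {\it Higgs bundles and local systems}, Publ. Math. IH\'ES 75, pp. 5--95, 1992.

\bibitem[SW24]{SW} M. Sheng, Y. Wang: {\it The small $p$-adic Simpson correspondence in the semi-stable reduction case}, arXiv:2410.09685, 2024.

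\bibitem[Wan23]{Wan} Y. Wang: {\it A $p$-adic Simpson correspondence for rigid analytic varieties}, Algebra \& Number Theory 17, no. 8, pp. 1453--1499, 2023; arXiv:2101.00263.

\end{thebibliography}
\end{document}
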